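\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A direct proof for multiplicative spherical integrals]{A direct proof of the asymptotics of multiplicative spherical integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Husson proved that a multiplicative spherical integral of fixed rank $k$ behaves, on the exponential scale, like a product of $k$ factors determined by the $S$-transform and the extreme eigenvalues. We give a short proof, for $\beta=1,2$ and all real parameters, that treats the $k$ columns together. After rounding the spectrum, Laplace's method leads to a maximization on a fixed Stiefel manifold. Its Lagrange equation makes all the unknown matrices diagonal, and a rank count pairs the parameters with the outliers.
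\end{abstract}

\maketitle

\section{Introduction}

The Harish-Chandra--Itzykson--Zuber integral \cite{Har,ItzZub} is the Haar average
\[ \int \exp\big(N\Tr(AUBU^*)\big)\,dU \]
attached to two self-adjoint matrices of size $N$. For $B$ of rank one, Guionnet and Ma\"{\i}da \cite{GuiMai} expressed its growth rate through the $R$-transform and an extreme eigenvalue of $A$. Ma\"{\i}da, Najim and P\'ech\'e \cite{MNP} obtained partial results in higher rank. Guionnet and Husson \cite{GuiHus} settled the case of fixed rank, and Husson and Ko \cite{HusKo} used that case to reach rank $o(N)$.

In the multiplicative version, the exponential is replaced by a product of powers of the leading minors of $U^*XU$, where $X$ is positive definite. Mergny and Potters \cite{MerPot} found the rank one limit by a saddle-point argument, with the $S$-transform in place of the $R$-transform, and conjectured a formula in fixed rank. Husson \cite{Hus} proved that formula and extended it to matrices with outliers. His is the only proof of the full statement known to us. It treats rank one first and then proceeds by induction on the rank. Each step conditions on a column, locates the outliers of a Schur complement by interlacing, decouples them by a rational change of variables, and ends with an optimization in several cases.

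The proof given here has no induction, and it does not use the rank one or the additive theorem. Suppose that $X$ has finitely many distinct eigenvalues $z_j$, with asymptotic frequencies $\alpha_j$. Let $\Gamma_j$ be the Gram matrix of the projections of the first $k$ columns of $U$ on the $j$-th eigenspace. Laplace's method turns the integral into a maximum over the $\Gamma_j$. In a suitable basis, a maximizer satisfies
\[ \Gamma_j\,A(z_j)=\alpha_j I,\qquad \sum_j\Gamma_j=I, \]
where $A(x)$ is a diagonal matrix whose diagonal entries are nonzero affine functions of $x$. Such a function vanishes at most once. So each off-diagonal entry is nonzero in at most one $\Gamma_j$, and then in none, since the sum is $I$. The columns thus separate. They interact only through the rank of $\Gamma_j$, which cannot exceed the multiplicity of $z_j$, and this is what assigns different outliers to different columns.

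Several ingredients are borrowed. Rounding the spectrum before applying Laplace's method comes from \cite{GuiHus,Hus}. The case $k=1$ of our Lagrange equation and the derivative of the limit with respect to the outlier both appear in \cite[Section 3]{Hus}. The $\log\det$ entropy that we meet is a discrete form of the rate function for matrix spectral measures in \cite{GamRou,GNR}. Deducing a commutation relation from stationarity is a familiar device for trace inequalities. Our contribution is to solve the matrix problem directly, outliers included (Lemmas \ref{diag} and \ref{value}). Beyond calculus and linear algebra, we use only the polar decomposition of a Gaussian matrix and the Wishart density.

Section \ref{def} states the theorem and two properties of the limit. Section \ref{finite} proves it for spectra in a finite set, and Section \ref{general} removes this restriction.

\subsection{Notations}
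Let $\F=\R$ if $\beta=1$ and $\F=\C$ if $\beta=2$. We write $dU$ for the Haar probability measure on the corresponding orthogonal or unitary group. For a self-adjoint matrix $X$ of size $N$, the eigenvalues are $\lambda_1(X)\le\dots\le\lambda_N(X)$, their empirical distribution is $\mu_X$, and $[X]_i$ is the upper left $i\times i$ block.

The letter $\mu$ denotes a probability measure with compact support in $(0,\infty)$, and $[l,r]$ is the convex hull of that support. Set
\[ T(z)=T_\mu(z)=\int\frac{x}{z-x}\,d\mu(x), \]
where $T(l)$ and $T(r)$ are one-sided limits, possibly infinite. This function is a decreasing bijection from $(r,\infty)$ to $(0,T(r))$, from $(-\infty,0)$ to $(-1,0)$, and from $(0,l)$ to $(T(l),-1)$. The modified $S$-transform is defined on $(T(l),T(r))$ by
\[ \tilde S_\mu(\theta)=\frac{\theta}{\theta+1}T^{-1}(\theta),\qquad \tilde S_\mu(0)=\int x\,d\mu(x),\qquad \tilde S_\mu(-1)=\Big(\int\frac{d\mu(x)}{x}\Big)^{-1}. \]

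\section{Definitions and statement of the result}\label{def}

\begin{defi}
Let $\bar\theta\in\R^k$ and put $\theta_{k+1}=0$. For positive definite matrices $M$ and $X$ of size at least $k$, with $X$ of size $N$, let
\[ \Delta_{\bar\theta}(M)=\prod_{i=1}^k(\det[M]_i)^{\theta_i-\theta_{i+1}},\qquad I_N(\bar\theta,X)=\int\Delta_{\bar\theta}(U^*XU)^{\beta N/2}\,dU. \]
\end{defi}

\begin{defi}\label{defJ}
Suppose that either $\theta\ge0$ and $\lambda\ge r$, or $\theta\le0$ and $0<\lambda\le l$. Let
\[ c=c(\theta,\lambda,\mu)=\begin{cases}\frac{\theta}{\theta+1}\lambda&\text{if } 0\le T(\lambda)\le\theta\ \text{ or }\ \theta\le T(\lambda)\le0,\\[2pt] \tilde S_\mu(\theta)&\text{otherwise.}\end{cases} \]
For $\theta\ne0,-1$, set
\[ J(\theta,\lambda,\mu)=(\theta+1)\log c-\log|\theta|-\int\log\Big|\frac{\theta+1}{\theta}c-x\Big|\,d\mu(x). \]
Finally, $J(0,\lambda,\mu)=0$ and $J(-1,\lambda,\mu)=-\int\log x\,d\mu(x)$.
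\end{defi}

\begin{theo}[Husson \cite{Hus}]\label{main}
Let $\beta\in\{1,2\}$ and $\bar\theta\in\R^k$. Choose a permutation $\sigma$ and $0\le m\le k$ with
\[ \theta_{\sigma(1)}\le\dots\le\theta_{\sigma(m)}\le0\le\theta_{\sigma(m+1)}\le\dots\le\theta_{\sigma(k)}. \]
Let $X_N$ be positive definite $N\times N$ matrices over $\F$ such that $\|X_N\|$ and $\|X_N^{-1}\|$ are bounded, $\mu_{X_N}\to\mu$ weakly, and
\[ \lambda_i(X_N)\to\lambda_i\quad(1\le i\le m),\qquad \lambda_{N-k+i}(X_N)\to\lambda_i\quad(m<i\le k). \]
Then
\[ \lim_{N\to\infty}\frac1N\log I_N(\bar\theta,X_N)=\frac\beta2\sum_{i=1}^kJ(\theta_{\sigma(i)},\lambda_i,\mu). \]
\end{theo}

The hypothesis $\mu_{X_N}\to\mu$ is left implicit in the statement in \cite{Hus}. It gives $\lambda_i\le l$ for $i\le m$ and $\lambda_i\ge r$ for $i>m$, so the right side is defined.

We first rewrite $J$. For $c>0$, consider the affine function
\[ A_{\theta,c}(x)=1+\theta-\theta x/c. \]
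It equals $1$ at $x=c$, so it has at most one zero. When it is positive on $[l,r]$, put
\[ K(\theta,c)=\theta\log c-\int\log A_{\theta,c}\,d\mu,\qquad w(\theta,c)=1-\int\frac{d\mu}{A_{\theta,c}}. \]
Definition \ref{defJ} then reads $J(\theta,\lambda,\mu)=K(\theta,c(\theta,\lambda,\mu))$. If $A_{\theta,c}$ vanishes at $l$ or $r$, this identity holds by monotone convergence, with $K$ understood as a limit. For $\theta\in\{0,-1\}$ we have $K(\theta,c)=J(\theta,\lambda,\mu)$ for every $c>0$.

For $\theta\ne0,-1$, the zero of $A_{\theta,c}$ is $d=(\theta+1)c/\theta$, and $A_{\theta,c}(x)=(\theta+1)(1-x/d)$. Positivity on $[l,r]$ means
\begin{equation}\label{range}
d>r\ \text{ if }\theta>0,\qquad d<0\ \text{ if }-1<\theta<0,\qquad 0<d<l\ \text{ if }\theta<-1.
\end{equation}
On these ranges, with $d$ as the variable, direct computation gives
\begin{equation}\label{deriv}
w=\frac{\theta-T(d)}{\theta+1},\qquad \frac{\partial K}{\partial d}=\frac{\theta-T(d)}{d}.
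\end{equation}

\begin{lemma}\label{propJ}
\textup{(i)} With $y_+=\max(y,0)$,
\begin{align*}
J(\theta,\lambda,\mu)&=J(\theta,r,\mu)+\int_r^\lambda(\theta-T(t))_+\,\frac{dt}{t}&&(\theta\ge0,\ \lambda\ge r),\\
J(\theta,\lambda,\mu)&=J(\theta,l,\mu)+\int_\lambda^l(T(t)-\theta)_+\,\frac{dt}{t}&&(\theta\le0,\ 0<\lambda\le l).
\end{align*}
\textup{(ii)} If $\phi$ is nondecreasing on $(0,\infty)$ and $x\le\phi(x)\le e^\epsilon x$, then
\[ |J(\theta,\phi(\lambda),\phi_*\mu)-J(\theta,\lambda,\mu)|\le|\theta|\epsilon. \]
\end{lemma}

\begin{proof}
Both claims are immediate for $\theta\in\{0,-1\}$. Otherwise, since $T$ decreases, \eqref{deriv} shows that Definition \ref{defJ} selects the following extremum of $K$:
\[ J=\inf_{d>\lambda}K\quad(\theta>0),\qquad J=\sup_{d<0}K\quad(-1<\theta<0),\qquad J=\inf_{0<d<\lambda}K\quad(\theta<-1). \]
Integrating \eqref{deriv} gives (i). In the middle case the integral in (i) is zero, because $T<-1$ on $(0,l)$.

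For (ii), move $\lambda$ and the mass of $\mu$ to the right. If $\theta>0$, then $K$ increases at fixed $d$ and the range of the infimum shrinks, so $J$ increases. If $\theta<0$, then $K$ decreases at fixed $d$, and in the third case the range of the infimum grows, so $J$ decreases. Hence $J(\theta,\phi(\lambda),\phi_*\mu)$ lies between the values obtained from the maps $x\mapsto x$ and $x\mapsto e^\epsilon x$. These values differ by $\theta\epsilon$, since a dilation by $e^\epsilon$ multiplies $c$ by $e^\epsilon$.
\end{proof}

\section{Proof for spectra in a finite set}\label{finite}

In this section $X_N$ has fixed eigenvalues $0<z_1<\dots<z_p$, with multiplicities $N_j\ge1$. We assume that $N_j/N\to\alpha_j\ge0$ and that $n_j=\min(N_j,k)$ does not depend on $N$, which may run through any infinite set of integers. Thus $\mu=\sum_j\alpha_j\delta_{z_j}$, and $n_j=k$ whenever $\alpha_j>0$. The $k$ smallest and $k$ largest eigenvalues of $X_N$ do not depend on $N$.

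\subsection{Reduction to a fixed manifold}
Let $n=\sum_jn_j$ and
\[ V=\{B\in\F^{n\times k}:B^*B=I\}, \]
with its invariant probability measure $dB$. Cut $B$ into blocks $B_j$ of $n_j$ rows, and set
\[ \Gamma_j=B_j^*B_j,\qquad C=\sum_jz_j\Gamma_j,\qquad H_{\bar\theta}(B)=\log\Delta_{\bar\theta}(C)+\sum_{j:\alpha_j>0}\alpha_j\log\det\frac{\Gamma_j}{\alpha_j}. \]
On $V$ we have $\sum_j\Gamma_j=I$ and $C\ge z_1I$. The function $H_{\bar\theta}:V\to[-\infty,\infty)$ is continuous. It is finite on the dense open set $\Omega$ where all the square blocks $B_j$ are invertible. So it attains a finite maximum.

\begin{lemma}\label{laplace}
$\displaystyle\lim_{N\to\infty}\frac{2}{\beta N}\log I_N(\bar\theta,X_N)=\max_VH_{\bar\theta}-\max_VH_0$.
\end{lemma}

\begin{proof}
We may take $X_N$ diagonal. Recall that a standard Gaussian matrix $G$ with $k$ columns and at least $k$ rows factors as $G=BS^{1/2}$, where $S=G^*G$ and $B$ is a uniform orthonormal frame independent of $S$. Take $G$ with $N$ rows, cut into blocks $G_j$ of $N_j$ rows, and let $W_j=G_j^*G_j$. Then $[U^*X_NU]_k$ has the law of
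\[ \sum_jz_jS^{-1/2}W_jS^{-1/2},\qquad S=\sum_jW_j. \]
The $W_j$ are independent. If $N_j\ge k$, then $W_j$ has the Wishart density, proportional to $(\det W)^{\beta(N_j-k+1)/2-1}e^{-\beta\Tr W/2}$ on positive definite matrices \cite{Goo,Mui}. So the joint law of the $W_j$ is unchanged if we keep only $n_j$ rows in each block and reweight the Gaussian law by
\[ \prod_{j:n_j=k}(\det W_j)^{\beta(N_j-k)/2}. \]
In the polar decomposition of this smaller matrix, $B\in V$ and $W_j=S^{1/2}\Gamma_jS^{1/2}$. The weight is therefore a function of $B$ times a power of $\det S$. Integrating out $S$ gives the exact formula
\begin{equation}\label{exact}
I_N(\bar\theta,X_N)=\frac{\int_Ve^{\beta Nh_{N,\bar\theta}/2}\,dB}{\int_Ve^{\beta Nh_{N,0}/2}\,dB},\qquad h_{N,\bar\theta}=\log\Delta_{\bar\theta}(C)+\sum_{j:n_j=k}\frac{N_j-k}{N}\log\det\Gamma_j.
\end{equation}

Locally uniformly on $\Omega$, $h_{N,\bar\theta}$ converges to $h=H_{\bar\theta}+k\sum_j\alpha_j\log\alpha_j$. Also, $\log\det\Gamma_j\le0$, so for each $\delta\in(0,1)$ and all large $N$ we have $h_{N,\bar\theta}\le(1-\delta)h+\delta\log\Delta_{\bar\theta}(C)$ on $\Omega$. These two facts give respectively the lower and the upper bound in
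\[ \frac{2}{\beta N}\log\int_Ve^{\beta Nh_{N,\bar\theta}/2}\,dB\longrightarrow\sup_\Omega h=\max_Vh. \]
Apply this to the numerator and the denominator of \eqref{exact}.
\end{proof}

\subsection{The maximizer can be taken diagonal}

\begin{lemma}\label{diag}
There is a maximizer of $H_{\bar\theta}$ at which every $\Gamma_j$ is diagonal. Writing $\Gamma_j=\diag(\gamma_{1j},\dots,\gamma_{kj})$ and $c_i=\sum_jz_j\gamma_{ij}$, it satisfies
\begin{equation}\label{scalar}
\gamma_{ij}\,A_{\theta_i,c_i}(z_j)=\alpha_j\qquad\text{for all }i,j.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be any maximizer. Put $\Theta=\diag(\theta_1,\dots,\theta_k)$ and write $C=LL^*$, with $L$ lower triangular and $L_{ii}>0$. Taking leading minors gives
\[ \Delta_{\bar\theta}(LML^*)=\Delta_{\bar\theta}(C)\Delta_{\bar\theta}(M),\qquad \log\Delta_{\bar\theta}(I+E)=\Tr(\Theta E)+O(\|E\|^2). \]
So the gradient of $\log\Delta_{\bar\theta}$ at $C$ is $Q=(L^*)^{-1}\Theta L^{-1}$.

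The function $H_{\bar\theta}$ is smooth near $B$, and the constraint $B^*B=I$ is regular. Hence there is a self-adjoint Lagrange multiplier $\Lambda$ with
\[ B_j\big(z_jQ+\alpha_j\Gamma_j^{-1}-\Lambda\big)=0\qquad\text{for all }j, \]
where the middle term is absent if $\alpha_j=0$. Multiplying on the left by $B_j^*$ gives
\[ \Gamma_j(\Lambda-z_jQ)=\alpha_jI. \]
Summing over $j$, we get $\Lambda-I=CQ=L\Theta L^{-1}$. This matrix is self-adjoint, and it is also lower triangular with the same diagonal as $\Theta$. So it equals $\Theta$. Thus $L$ and $C$ commute with $\Theta$, and
\begin{equation}\label{lagrange}
\Gamma_j\big(I+\Theta-z_jC^{-1}\Theta\big)=\alpha_jI.
\end{equation}

We may assume that $C$ is diagonal. Indeed, $L$ and $C$ split along the eigenspaces $E_t$ of $\Theta$, so
\[ \Delta_{\bar\theta}(C)=\prod_iL_{ii}^{2\theta_i}=\prod_t\det(C|_{E_t})^t. \]
Choose an orthogonal or unitary $R$ that preserves each $E_t$ and diagonalizes $C$. Replacing $B$ by $BR$ conjugates $C$ and all the $\Gamma_j$ by $R$, and preserves both $H_{\bar\theta}$ and \eqref{lagrange}.

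With $C=\diag(c_1,\dots,c_k)$, equation \eqref{lagrange} becomes
\[ (\Gamma_j)_{ai}\,A_{\theta_i,c_i}(z_j)=\alpha_j\delta_{ai}. \]
Fix $a\ne i$. Since $A_{\theta_i,c_i}$ has at most one zero, $(\Gamma_j)_{ai}$ is nonzero for at most one $j$. But $\sum_j(\Gamma_j)_{ai}=0$, so all these entries vanish. The case $a=i$ is \eqref{scalar}.
\end{proof}

\subsection{The value of the maximum}

\begin{lemma}\label{value}
$\displaystyle\max_VH_{\bar\theta}=\sum_{i=1}^kJ(\theta_{\sigma(i)},\lambda_i,\mu)$. In particular, $\max_VH_0=0$.
\end{lemma}

\begin{proof}
Nonnegative numbers $\gamma_{ij}$ are the entries of diagonal matrices $\Gamma_j$ arising from some $B\in V$ if and only if
\begin{equation}\label{feasible}
\sum_j\gamma_{ij}=1\ \text{ for each }i,\qquad \#\{i:\gamma_{ij}>0\}\le n_j\ \text{ for each }j.
\end{equation}
The second condition is necessary because $\Gamma_j$ has rank at most $n_j$. For sufficiency, give column $i$ of $B_j$ the single entry $\sqrt{\gamma_{ij}}$, using distinct rows for the nonzero entries. At such a point,
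\begin{equation}\label{split}
H_{\bar\theta}=\sum_{i=1}^k\Big(\theta_i\log\sum_jz_j\gamma_{ij}+\sum_{j:\alpha_j>0}\alpha_j\log\frac{\gamma_{ij}}{\alpha_j}\Big).
\end{equation}
By Lemma \ref{diag}, it suffices to maximize \eqref{split} subject to \eqref{feasible}. This problem is unchanged by relabelling the indices $i$, so we take $\sigma$ to be the identity. Since $l$ and $r$ are atoms of $\mu$, we have $T(l)=-\infty$ and $T(r)=+\infty$. Below, $A_i=A_{\theta_i,c_i}$ and $w_i=w(\theta_i,c_i)$.

\smallskip
\emph{Lower bound.} Take $c_i=c(\theta_i,\lambda_i,\mu)$. In the first case of Definition \ref{defJ}, $T(\lambda_i)$ is finite, so $\lambda_i\notin[l,r]$. Then $A_i(\lambda_i)=0$, and $w_i\ge0$ by \eqref{deriv}. In the second case $w_i=0$, by \eqref{deriv} or by the values of $\tilde S_\mu(0)$ and $\tilde S_\mu(-1)$. In both cases $A_i>0$ on $[l,r]$. Therefore
\[ \nu_i=A_i^{-1}\mu+w_i\delta_{\lambda_i} \]
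is a probability measure with $\int A_i\,d\nu_i=1$. This identity says that $\nu_i$ has mean $c_i$ when $\theta_i\ne0$; for $\theta_i=0$ the mean is $c_i$ by definition.

Set $\gamma_{ij}=\nu_i(\{z_j\})$. The rank condition in \eqref{feasible} is automatic if $\alpha_j>0$. If $\alpha_j=0$, then $\gamma_{ij}>0$ requires $\lambda_i=z_j$, which holds for at most $n_j$ indices $i$. So \eqref{feasible} holds, and \eqref{split} equals $\sum_iK(\theta_i,c_i)=\sum_iJ(\theta_i,\lambda_i,\mu)$.

\smallskip
\emph{Upper bound.} Now take $\gamma_{ij}$ and $c_i$ from Lemma \ref{diag}. By \eqref{scalar}, $A_i$ is positive at the atoms of $\mu$, hence on $[l,r]$, and
\[ \max_VH_{\bar\theta}=\sum_iK(\theta_i,c_i),\qquad w_i=\sum_{j:\alpha_j=0}\gamma_{ij}\ge0. \]
We claim that $K(\theta_i,c_i)=J(\theta_i,\kappa_i,\mu)$, with $\kappa_i$ chosen as follows.
\begin{itemize}
\item If $w_i=0$, let $\kappa_i=l$ for $i\le m$ and $\kappa_i=r$ for $i>m$. The claim is automatic for $\theta_i\in\{0,-1\}$. Otherwise \eqref{deriv} gives $c_i=\tilde S_\mu(\theta_i)=c(\theta_i,\kappa_i,\mu)$.
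\item If $w_i>0$, let $\kappa_i=z_j$, where $\alpha_j=0$ and $\gamma_{ij}>0$. By \eqref{scalar}, $\kappa_i$ is a positive zero of $A_i$, so $\theta_i\notin[-1,0]$. By \eqref{range} and \eqref{deriv}, either $\kappa_i>r$ and $\theta_i>T(\kappa_i)>0$, or $\kappa_i<l$ and $\theta_i<T(\kappa_i)<-1$. So $c_i=c(\theta_i,\kappa_i,\mu)$ again.
\end{itemize}

It remains to compare the $\kappa_i$ with the $\lambda_i$. For $t>r$, the rank condition gives
\[ \#\{i>m:\kappa_i>t\}\le\min\Big(k-m,\sum_{j:z_j>t}n_j\Big)=\#\{i>m:\lambda_i>t\}. \]
The last set consists of the indices with the largest $\theta_i$. Hence
\[ \sum_{i>m:\,\kappa_i>t}(\theta_i-T(t))_+\le\sum_{i>m:\,\lambda_i>t}(\theta_i-T(t))_+. \]
Integrate against $dt/t$ on $(r,\infty)$. By Lemma \ref{propJ}(i),
\[ \sum_{i>m}J(\theta_i,\kappa_i,\mu)\le\sum_{i>m}J(\theta_i,\lambda_i,\mu). \]
Likewise, for $0<t<l$, the set $\{i\le m:\lambda_i<t\}$ is at least as large as $\{i\le m:\kappa_i<t\}$ and consists of the indices with the smallest $\theta_i$. Summing $(T(t)-\theta_i)_+$ over these sets and integrating gives the same inequality for $i\le m$.
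\end{proof}

Lemmas \ref{laplace} and \ref{value} prove Theorem \ref{main} under the assumptions of this section.

\section{Passage to a general limit $\mu$}\label{general}

Let $X_N$ be as in Theorem \ref{main} and fix $\epsilon>0$. Choose $a>0$ such that the grid $\{ae^{q\epsilon}:q\in\mathbb Z\}$ contains no atom of $\mu$ and none of the $\lambda_i$. This excludes only countably many values of $a$. Let $\phi(x)$ be the smallest grid point that is at least $x$, and put $X_N'=\phi(X_N)$.

The spectra of the $X_N'$ lie in one finite set. By the choice of $a$, we have $\mu_{X_N'}\to\phi_*\mu$, and the relevant extreme eigenvalues of $X_N'$ equal $\phi(\lambda_i)$ for large $N$. The truncated multiplicities $(\min(N_j,k))_j$ take finitely many values, and so divide the integers $N$ into finitely many classes. Section \ref{finite} applies along each infinite class, after discarding the grid points of multiplicity zero, and the limit is the same for all classes:
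\[ \lim_{N\to\infty}\frac{2}{\beta N}\log I_N(\bar\theta,X_N')=\sum_{i=1}^kJ(\theta_{\sigma(i)},\phi(\lambda_i),\phi_*\mu). \]

Since $X_N\le X_N'\le e^\epsilon X_N$, replacing $X_N$ by $X_N'$ changes $\log\det[U^*X_NU]_i$ by at most $i\epsilon$, for every $U$. Together with Lemma \ref{propJ}(ii), this gives
\[ \limsup_{N\to\infty}\Big|\frac{2}{\beta N}\log I_N(\bar\theta,X_N)-\sum_{i=1}^kJ(\theta_{\sigma(i)},\lambda_i,\mu)\Big|\le\epsilon\sum_{i=1}^k\big(i|\theta_i-\theta_{i+1}|+|\theta_i|\big). \]
Letting $\epsilon\to0$ proves Theorem \ref{main}. \qed

\section{Conclusion and open questions}

Lemma \ref{diag} explains why the limit is a sum and why it is symmetric in the $\theta_i$, although the integral is not symmetric. The pairing with the outliers comes from the rank condition in \eqref{feasible}.

The same diagonalization occurs for the additive integral of \cite{GuiHus}. If $\log\Delta_{\bar\theta}(C)$ is replaced by $\Tr(\Theta C)$, then $Q=\Theta$, and $\Lambda=I+C\Theta$ is self-adjoint. So $C$ commutes with $\Theta$, and Lemmas \ref{laplace} and \ref{diag} hold with the affine functions $1+\theta_i(c_i-x)$.

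We have not treated the question of a growing rank, raised in \cite{MerPot,Hus}. Formula \eqref{exact} and Lemma \ref{diag} are valid for every $k$, but the dimension of $V$ grows with $k$. Can Laplace's method on $V$ be made uniform enough to cover $k=o(N)$, the range reached for the additive integral in \cite{HusKo}?

\end{document}
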